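\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pp}{\mathsf{p}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\pr}{\mathsf{r}}
\newcommand{\ps}{\mathsf{s}}
\newcommand{\pt}{\mathsf{t}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NM}{\N\parallel\M}
\newcommand{\GM}{\G\parallel\M}
\newcommand{\End}{\mathsf{End}}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\pP}[2]{#1[\![\,#2\,]\!]}
\newcommand{\proj}[2]{#1\!\upharpoonright\!#2}
\newcommand{\paths}{\mathsf{paths}}
\newcommand{\snt}{\mathsf{out}}
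\newcommand{\rcv}{\mathsf{in}}
\newcommand{\Fut}{\mathsf{Fut}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\SN}{\mathcal{S}^{\mathcal N}}
\newcommand{\ST}{\mathcal{S}^{\mathcal T}}

\title{Global Types and Event Structures for Asynchronous\\ Multiparty Sessions: an Exact Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Castellani, Dezani-Ciancaglini and Giannini showed that the event structures of a typable asynchronous session and of its type have isomorphic domains of configurations. We turn this implication into an equivalence, for a typing relation that requires neither projectability nor any bound on queues, and is decidable in polynomial time. We determine exactly which sessions have a regular type in this sense. Finally, we solve the characterisation and synthesis problems left open by those authors: we give necessary and sufficient conditions for a labelled Prime Event Structure to be the interpretation of a well-formed asynchronous type, and we reconstruct from it both the type and a session.
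\end{abstract}

\section{Introduction}

A multiparty session is a collection of sequential processes exchanging messages, and a global type is a single term describing their joint behaviour~\cite{HYC16}. A global type lists independent communications in some arbitrary order. Event Structures (ESs)~\cite{NPW81} forget this order and retain only causality and conflict. They therefore provide a natural test of whether a type and a session describe the same protocol.

For asynchronous communication this test was set up in~\cite{CDG24}. There, a network $\N$ with message queue $\M$ is interpreted as a Flow Event Structure (FES) $\SN(\NM)$. An asynchronous type $\GM$, in which outputs and inputs appear separately, is interpreted as a Prime Event Structure (PES) $\ST(\GM)$. The main theorem of that paper compares their domains of configurations:
\begin{equation}\label{eq:old}
\vdash\NM:\GM\qquad\text{implies}\qquad\D(\SN(\NM))\simeq\D(\ST(\GM)).
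\end{equation}
The premise requires the type to be \emph{well formed}, that is, projectable, bounded and balanced. The authors ask for structural conditions characterising the ESs of well-formed types and of typable networks, and whether a network can be synthesised from such an ES. A first step, for synchronous sessions, was taken in~\cite{CG24}.

To see what well-formedness leaves out, consider $\pP\pp P\parallel\pP\q Q\parallel\emptyset$, where
\[
P=\q!a;\q!a;\q?b;P\qquad\qquad Q=\pp?a;\pp!b;\pp!b;Q .
\]
Nobody waits forever and every message is read, but the queue grows without bound under every scheduling. The network has no well-formed type. Still, it is described exactly by
\[
\G=\pp\q!a;\pp\q!a;\pp\q?a;\q\pp!b;\q\pp!b;\q\pp?b;\G .
\]
On the other hand, we shall meet an equally well-behaved network that no regular type describes. So there are two boundaries to be found, that of well-formed types and that of all regular types.

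Our contribution is threefold. Throughout, isomorphisms preserve the communications labelling events.

\smallskip
1) We define a relation $\NM\Vdash\GM$, strictly more permissive than $\vdash$. It holds \emph{if and only if} the two domains are isomorphic and the type is \emph{faithful}, meaning that its branches are the maximal computations of its own PES (Theorem~\ref{thm:iso}). Well-formed types are always faithful, which yields a converse of~\eqref{eq:old} (Corollary~\ref{cor:conv}). The relation $\Vdash$ is decidable in polynomial time, whereas without faithfulness the isomorphism is not even semi-decidable (Theorem~\ref{thm:dec}).

2) We prove that an arbitrary network has a regular type for $\Vdash$ if and only if each of its maximal computations is a limit of configurations with the same future (Theorem~\ref{thm:rec}).

3) We characterise the PESs of well-formed types and the networks typable in~\cite{CDG24}, and we synthesise a type and a network from any such PES (Theorem~\ref{thm:char}).

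\smallskip
One clause in the definition of $\SN$ in~\cite{CDG24} needs a small correction when the initial queue is not empty; see Remark~\ref{rem:flow}.

Section~\ref{sec:calc} presents networks, types and the two typing relations. Section~\ref{sec:es} recalls the two ES semantics and gives a common representation of their configurations. Sections~\ref{sec:iso}, \ref{sec:rec} and~\ref{sec:wf} establish the three results in turn, and Section~\ref{sec:rel} discusses related work. The Appendix compares our cross-flow relation with the original one.

\section{Networks and asynchronous types}\label{sec:calc}

Except for Definition~\ref{def:sched}, the material of this section comes from~\cite{CDG24}. Participants $\pp,\q,\pr,\dots$ and labels $\ell$ range over finite sets. Index sets $I$ are finite and non-empty, and the labels in a choice are distinct. A tree is \emph{regular} if it has finitely many distinct subtrees. The prefix order on words is written $\sqsubseteq$.

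\subsection{Networks}

\begin{definition}[Processes and networks]
\emph{Processes} are the regular trees generated coinductively by
\[
P::=\textstyle\bigoplus_{i\in I}\pp!\ell_i;P_i\ \mid\ \sum_{i\in I}\pp?\ell_i;P_i\ \mid\ \nil .
\]
We write $\paths(P)$ for the set of finite sequences of \emph{actions} $\pp!\ell$, $\pp?\ell$ read from the root of $P$, including the empty sequence $\epsilon$. A \emph{network} $\NM$ consists of a process $P_\pp$ for each participant $\pp$, not addressing $\pp$ itself, and of a \emph{queue}, given by a finite word of labels $\M_{\pp\q}$ for each channel $\pp\q$ with $\pp\ne\q$.
\end{definition}

Transitions are labelled by \emph{communications} $\beta$. If $P_\pp=\bigoplus_{i\in I}\q!\ell_i;P_i$ and $k\in I$, the communication $\pp\q!\ell_k$ replaces $P_\pp$ by $P_k$ and appends $\ell_k$ to $\M_{\pp\q}$. If $P_\q=\sum_{i\in I}\pp?\ell_i;Q_i$ and $\M_{\pp\q}$ starts with $\ell_k$, $k\in I$, the communication $\pp\q?\ell_k$ replaces $P_\q$ by $Q_k$ and removes that label. The \emph{player} is $\pp$ in the first case and $\q$ in the second.

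A \emph{trace} is a finite sequence of communications. It is \emph{feasible} for $\M$ if, when it is executed on the queue alone, each input finds its label at the head of its channel. For a finite or infinite sequence $\tau$, let $h(\tau)_\pp$ be the sequence of actions performed by $\pp$ in $\tau$, and let $h(\tau)=(h(\tau)_\pp)_\pp$. Thus $\NM$ can perform a trace $\tau$ exactly when $\tau$ is feasible and $h(\tau)_\pp\in\paths(P_\pp)$ for all $\pp$.

\subsection{Types and typing}

\begin{definition}[Global and asynchronous types]
\emph{Global types} are the regular trees generated coinductively by
\[
\G::=\boxplus_{i\in I}\,\pp\q!\ell_i;\G_i\ \mid\ \pp\q?\ell;\G\ \mid\ \End .
\]
An \emph{asynchronous type} is a pair $\GM$.
\end{definition}

The \emph{traces} of $\G$ label the finite paths from its root, and $\G_\tau$ is the subterm reached by $\tau$. The \emph{branches} of $\G$ label its maximal paths. The \emph{players} of $\G$ are those of its communications. We call $\GM$ \emph{executable} if all traces of $\G$ are feasible. This is all that is needed to define its PES.

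The \emph{projection} $\proj\G\pr$ is $\nil$ if $\pr$ is not a player of $\G$. Otherwise it is given coinductively as follows. The projection of $\pp\q?\ell;\G'$ is $\pp?\ell;(\proj{\G'}\q)$ on $\q$, and $\proj{\G'}\pr$ on $\pr\neq\q$. The projection of $\boxplus_{i\in I}\pp\q!\ell_i;\G_i$, where $1\in I$, is:
\begin{itemize}
\item on $\pp$, the process $\bigoplus_{i\in I}\q!\ell_i;(\proj{\G_i}\pp)$;
\item on $\q$ if $|I|=1$, the process $\proj{\G_1}\q$;
\item on $\q$ if $|I|>1$, the process $\vec\pi;\sum_{i\in I}\pp?\ell_i;P_i$, provided $\proj{\G_i}\q=\vec\pi;\pp?\ell_i;P_i$ for all $i$, with the same sequence of actions $\vec\pi$;
\item on $\pr\notin\{\pp,\q\}$, the process $\proj{\G_1}\pr$, provided $\pr$ is a player of $\G_1$ and all the $\proj{\G_i}\pr$ are equal.
\end{itemize}

\begin{definition}[Well-formedness]
The type $\GM$ is \emph{well formed} if it is:
\begin{enumerate}
\item \emph{projectable}: all projections of $\G$ are defined;
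\item \emph{bounded}: for each subterm $\G'$ and participant $\pr$, there is a bound on the position at which $\pr$ first plays in those traces of $\G'$ in which it plays;
\item \emph{balanced}: it is executable, and the queue is empty after $\tau$ whenever $\G_\tau$ is $\End$ or is an output choice which is a proper subterm of itself.
\end{enumerate}
\end{definition}

Let $\le$ be the largest relation on processes such that $P\le Q$ implies one of the following: both are $\nil$; both are outputs to the same participant with the same labels; both are inputs from the same participant and $P$ has all the labels of $Q$. In the last two cases, the continuations after each label of $Q$ must again be related by $\le$. The judgement $\vdash\NM:\GM$ holds if $\GM$ is well formed and $P_\pp\le\proj\G\pp$ for all $\pp$.

Our more permissive relation reads a type as a scheduler, which selects a participant, leaves the choice of the label to it, and neglects nobody.

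\begin{definition}[Scheduling]\label{def:sched}
We write $\NM\Vdash\GM$ if for every trace $\tau$ of $\G$:
\begin{itemize}
\item[(S1)] $\NM$ can perform $\tau$ and, if $\G_\tau\neq\End$, the communications at the root of $\G_\tau$ are exactly those that their player can perform in the network after $\tau$;
\item[(S2)] every participant that can move in the network after $\tau$ plays in every branch of $\G_\tau$.
\end{itemize}
\end{definition}

The network and the type displayed in the Introduction satisfy both conditions.

\section{Event structure semantics of networks and types}\label{sec:es}

We represent the configurations of both ESs by the same objects, so that isomorphism of domains becomes equality of sets. The initial queue $\M$ is fixed from now on.

\subsection{Histories}

A \emph{tuple} $x=(x_\pp)_\pp$ assigns a finite or infinite sequence of actions to each participant. Tuples are concatenated componentwise and ordered by componentwise prefix, written $\le$. The least tuple is $\bot$. Two tuples are \emph{compatible} if they have an upper bound, and then they have a join $x\sqcup y$.

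The \emph{events} of $x$ are the pairs $(\pp,i)$ with $i$ a position of $x_\pp$. Let $\snt_{\pp\q}(x)$ be $\M_{\pp\q}$ followed by the labels sent to $\q$ in $x_\pp$, and let $\rcv_{\pp\q}(x)$ be the word of labels received from $\pp$ in $x_\q$. For finite $x$, put
\[
d_{\pp\q}(x)=|\snt_{\pp\q}(x)|-|\rcv_{\pp\q}(x)| .
\]
The $k$-th input of $\q$ from $\pp$ \emph{matches} the output, if any, that produces the $k$-th letter of $\snt_{\pp\q}(x)$. \emph{Causality} is generated by the order of each component and by the edges from outputs to their matching inputs.

\begin{definition}[History]
A \emph{history} is a finite tuple $x$ whose causality is acyclic and such that $\rcv_{\pp\q}(x)\sqsubseteq\snt_{\pp\q}(x)$ for all channels. It is \emph{prime} if it has a greatest event, and \emph{quiet} if all $d_{\pp\q}(x)$ are $0$.
\end{definition}

We use the following facts without further mention. The histories are the tuples $h(\tau)$ with $\tau$ feasible, and the feasible traces with tuple $x$ are the linearisations of $x$. The histories below a history are its causally downward-closed parts. In particular, the \emph{past} of an event, which consists of the event and its causes, is a prime history, and each history is the join of the primes below it. Finally, the join of compatible histories $x,y$ is a history: the causes in $x\sqcup y$ of an event of $x$ all lie in $x$, and likewise for $y$, so no cycle or mismatch can arise.

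\begin{definition}[Histories of networks and types]
$H(\NM)$ is the set of histories $x$ with $x_\pp\in\paths(P_\pp)$ for all $\pp$. For executable $\GM$, $H(\GM)$ is the set of histories $x$ such that each prime below $x$ lies below $h(\tau)$ for some trace $\tau$ of $\G$.
\end{definition}

Both sets are closed under smaller histories and compatible joins, so each is determined by its primes.

\subsection{The two interpretations}

A PES~\cite{NPW81} is a countable set of events with a partial order and an irreflexive, symmetric conflict relation $\#$ which is inherited upwards. We assume that the set ${\downarrow}e$ of events below any event $e$ is finite. Its \emph{configurations} are the finite, downward-closed, conflict-free sets.

A FES~\cite{BC88} has instead an irreflexive flow relation $\prec$ and a symmetric conflict relation. Its configurations are the finite conflict-free sets $X$ on which $\prec$ is acyclic and such that $e'\prec e\in X$ and $e'\notin X$ imply $e'\mathrel\#e''\prec e$ for some $e''\in X$.

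In both cases $\D(S)$ is the set of configurations ordered by inclusion. All our events are labelled by communications, and $\simeq$ denotes an order isomorphism that preserves the label of every one-event step.

\begin{definition}[Event structure of a type]
For executable $\GM$, the events of the PES $\ST(\GM)$ are the primes lying below $h(\tau)$ for some trace $\tau$ of $\G$. They are ordered by $\le$, conflict is incompatibility, and a prime is labelled by the communication of its greatest event.
\end{definition}

This is the PES of~\cite[Section 7]{CDG24} in a different notation. There, an event is a ``pointed'' trace up to swaps of adjacent independent communications. Two feasible traces are related by such swaps exactly when they linearise the same history. A trace is pointed exactly when its last event is the greatest one. The event obtained by ``filtering'' a trace of $\G$ is the past of its last communication.

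\begin{definition}[Event structure of a network]\label{def:fes}
A \emph{network event} is a pair $\pp::\eta$ with $\epsilon\neq\eta\in\paths(P_\pp)$, labelled by the communication of its last action. Two events at the same participant are in conflict if their sequences are incomparable, and $\pp::\eta\prec\pp::\eta'$ if $\eta$ is a proper prefix of $\eta'$. There is a \emph{cross-flow} $\pp::\zeta\cdot\q!\ell\prec\q::\zeta'\cdot\pp?\ell$ if
\begin{equation}\label{eq:flow}
\M_{\pp\q}\cdot(\text{labels sent to $\q$ in }\zeta)=(\text{labels received from $\pp$ in }\zeta').
\end{equation}
The input $\q::\zeta'\cdot\pp?\ell$ is \emph{queue-justified} if the labels received from $\pp$ in $\zeta'\cdot\pp?\ell$ form a prefix of $\M_{\pp\q}$. The FES $\SN(\NM)$ is the restriction of these relations to the largest set of network events that contains the local predecessors of each of its members, and a cross-cause of each of its inputs that is not queue-justified.
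\end{definition}

\begin{proposition}[Representation]\label{prop:rep}
$\D(\SN(\NM))\simeq H(\NM)$ and, for executable types, $\D(\ST(\GM))\simeq H(\GM)$. The two domains are isomorphic if and only if $H(\NM)=H(\GM)$.
\end{proposition}

\begin{proof}
For types, map a configuration to its join, and a history to the set of primes below it.

For networks, let $x\in H(\NM)$ and $X=\{\pp::\eta\mid\epsilon\ne\eta\sqsubseteq x_\pp\}$. This set has the two closure properties of Definition~\ref{def:fes}, so it consists of events of the FES. It is conflict-free. Its cross-flows are the matching pairs of $x$, so flow is acyclic on it. Suppose $e'\prec e\in X$ and $e'\notin X$. Then this is a cross-flow. By~\eqref{eq:flow}, $e$ is not queue-justified, so it matches an output $e''\in X$, and $e''\prec e$. The sequences of $e'$ and $e''$ are distinct, contain equally many outputs on the channel, and end with one of them. Hence $e'\mathrel\#e''$, and $X$ is a configuration.

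Conversely, let $X$ be a configuration. Its events at $\pp$ form a chain. This chain is closed under local predecessors, since an event in conflict with a local predecessor of $e$ is in conflict with $e$. Thus $X$ comes from a tuple $x$. An input of $X$ that is not queue-justified has a cross-cause in the FES. It therefore has one in $X$, because conflicts relate only events of the same participant. By~\eqref{eq:flow}, $\rcv_{\pp\q}(x)\sqsubseteq\snt_{\pp\q}(x)$ and all matching pairs are flows. So causality is acyclic and $x\in H(\NM)$.

Finally, a history is determined by the labels along any sequence of one-event steps leading to it from $\bot$. Hence the identity is the only possible isomorphism between $H(\NM)$ and $H(\GM)$.
\end{proof}

\begin{remark}\label{rem:flow}
The proof uses just two properties of cross-flow:
\begin{itemize}
\item[(C1)] every cross-flow satisfies~\eqref{eq:flow};
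\item[(C2)] every matching pair of a history is a cross-flow.
\end{itemize}
In~\cite{CDG24}, cross-flow is defined by a weak duality of action sequences. For $\M=\emptyset$ that relation satisfies (C1) and (C2), so it gives exactly our configurations. For $\M\ne\emptyset$ the clause as printed can violate (C2). For instance, in the typable network $\pP\pp{\q!\ell;\q?\ell'}\parallel\pP\q{\pp?\ell}\parallel\langle\q,\ell',\pp\rangle$ it leaves $\q::\pp?\ell$ without a cause, so that \eqref{eq:old} itself would fail. The Appendix gives the evident correction and proves (C1) and (C2) for it.
\end{remark}

\subsection{Runs}

Let $H$ be $H(\NM)$ or $H(\GM)$. A \emph{limit} is the join of a chain $x^0\le x^1\le\cdots$ in $H$, and a \emph{run} is a maximal limit. Runs thus represent maximal, possibly infinite, computations. By Zorn's Lemma every limit lies below a run. By maximality, a member of $H$ that is compatible with a run lies below it. We write $x\beta$ for $x$ extended by the action of $\beta$. If $x$ and $x\beta$ are in $H$, we say that $\beta$ and its player are \emph{enabled} at $x$.

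\begin{lemma}\label{lem:runs}
Let $H=H(\NM)$.
\begin{enumerate}
\item If $\pp$ is enabled at $x$ and $\rho\ge x$ is a run, then $x\beta\le\rho$ for some $\beta$ with player $\pp$ enabled at $x$.
\item The limit $\rho$ of a chain $(x^n)$ is a run if and only if $\rho_\pp\ne x^n_\pp$ whenever $\pp$ is enabled at $x^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A communication of $\pp$ stays enabled as long as $\pp$ does not move. So if $\rho_\pp=x_\pp$, then $\rho$ is not maximal. Hence $\pp$ has a next action in $\rho$. It is either an output of its current choice or the input of the first pending message, and so it is enabled at $x$.

(2) Necessity follows from (1). If $\rho$ lies strictly below another limit, take a causally minimal event of the latter outside $\rho$, with player $\pp$. Its finitely many causes lie in some $x^n$. Then $\pp$ is enabled at $x^n$ and $\rho_\pp=x^n_\pp$.
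\end{proof}

\section{Typing as an equivalence of event structures}\label{sec:iso}

\subsection{Isomorphism}

The results of this subsection do not use the regularity of $\G$. We identify a branch $b$ with its tuple $h(b)$. Distinct children of a node have incompatible tuples, so a branch lies above $h(\tau)$ exactly when it passes through $\tau$.

\begin{lemma}\label{lem:branches}
Let $\GM$ be executable. Then $\NM\Vdash\GM$ if and only if the branches of $\G$ are exactly the runs of $H(\NM)$.
\end{lemma}

\begin{proof}
Assume (S1) and (S2). Every branch is a run by Lemma~\ref{lem:runs}(2). Given a run $\rho$, (S1) and Lemma~\ref{lem:runs}(1) allow us to descend in $\G$ while staying below $\rho$. The resulting branch is a run, so it equals $\rho$.

Conversely, each trace $\tau$ of $\G$ extends to a branch, so $h(\tau)\in H(\NM)$ and the network can perform $\tau$. Lemma~\ref{lem:runs}(1) gives (S2). Let $\beta$ be enabled at $h(\tau)$ and have the same player as the root of $\G_\tau$. A run above $h(\tau)\beta$ is a branch through $\tau$, and this branch must continue with $\beta$. This gives (S1).
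\end{proof}

\begin{definition}[Faithfulness]
An executable type $\GM$ is \emph{faithful} if the branches of $\G$ are exactly the runs of $H(\GM)$.
\end{definition}

This is a property of the type alone. It fails, for example, for $(\pp\q!a;\pr\ps!c)\boxplus\pp\q!b$, whose PES allows $\pr\ps!c$ together with $\pp\q!b$ although the type does not. A similar synchronous example appears in~\cite{CG24}.

\begin{theorem}[Exact isomorphism]\label{thm:iso}
For every network $\NM$ and every executable type $\GM$,
\[
\NM\Vdash\GM\quad\Longleftrightarrow\quad\GM\text{ is faithful and }\ \D(\SN(\NM))\simeq\D(\ST(\GM)).
\]
\end{theorem}

\begin{proof}
Let $\NM\Vdash\GM$. By Lemma~\ref{lem:branches}, a prime lies below a branch of $\G$ if and only if it lies below a run of $H(\NM)$, that is, if and only if it belongs to $H(\NM)$. So $H(\GM)$ and $H(\NM)$ have the same primes and are equal. Proposition~\ref{prop:rep} gives the isomorphism, and Lemma~\ref{lem:branches} gives faithfulness. Conversely, the isomorphism gives $H(\GM)=H(\NM)$, and then faithfulness is the condition of Lemma~\ref{lem:branches}.
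\end{proof}

\subsection{The case of well-formed types}

We now show that Theorem~\ref{thm:iso} subsumes~\eqref{eq:old} and provides its converse. Call $\NM$ \emph{lock-free} if every finite component $\rho_\pp$ of a run leads $P_\pp$ to $\nil$. This property is invisible in the FES: the network $\pP\pp{\q?\ell}\parallel\emptyset$ has no events, just like the terminated one.

\begin{lemma}\label{lem:wf}
Let $\GM$ be well formed, and let $\G'$ be a subterm of $\G$.
\begin{enumerate}
\item $\paths(\proj{\G'}\pr)=\{h(\tau)_\pr\mid\tau\text{ is a trace of }\G'\}$, and each player of $\G'$ plays in all branches of $\G'$.
\item In each branch of $\G$ every message is read. In an infinite branch, from some point on, every output is immediately followed by its matching input.
\item $\vdash\NM:\GM$ if and only if $\NM\Vdash\GM$ and $\NM$ is lock-free.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If the communications $\beta_i$ lead from $\G'$ to its children $\G_i$, each clause of projection gives
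\[
\paths(\proj{\G'}\pr)=\{\epsilon\}\cup\textstyle\bigcup_i h(\beta_i)_\pr\cdot\paths(\proj{\G_i}\pr).
\]
The inclusion $\supseteq$ follows by induction on $\tau$. In particular, the projection on a player is not $\nil$. The clauses of projection then show that a player of $\G'$ that does not play at the root is a player of every child. Hence, if a player $\pr$ of $\G'$ were absent from a branch, that branch would be infinite and $\pr$ would first play arbitrarily late in traces of $\G'$. This contradicts boundedness. The inclusion $\subseteq$ now follows from the displayed equation, by induction on the length of the path and then on the largest position at which $\pr$ first plays in $\G'$.

(2) A finite branch ends with an empty queue. An infinite branch eventually visits only subterms that it visits infinitely often, and these are proper subterms of themselves. From then on outputs occur only when the queue is empty. By feasibility, they alternate with their matching inputs.

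(3) Assume $\vdash\NM:\GM$. If $\pr$ does not play at the root of $\G'$, then $\proj{\G'}\pr\le\proj{\G_i}\pr$ for each child $\G_i$. So, by induction on a trace $\tau$ of $\G$, the network can perform $\tau$, after which the process of each $\pr$ is $\le\proj{\G_\tau}\pr$. This gives (S1). If that process is not $\nil$, then $\pr$ is a player of $\G_\tau$ and plays in all its branches. This gives (S2) and, by Lemma~\ref{lem:branches}, lock-freedom.

Conversely, by (1) and Lemma~\ref{lem:branches},
\[
\paths(\proj\G\pr)=\{x_\pr\mid x\in H(\NM)\}\subseteq\paths(P_\pr).
\]
Let $P$ and $Q$ be the subterms of $P_\pr$ and $\proj\G\pr$ reached by a word $\zeta$ of the first set. If $Q$ is a choice, then $P$ is a choice of the same kind with at least the same labels. For outputs the labels coincide, since every output of $P$ is enabled. If $Q=\nil$, then $\zeta$ is a component of a run, so $P=\nil$ by lock-freedom. By coinduction, $P_\pr\le\proj\G\pr$.
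\end{proof}

\begin{corollary}\label{cor:conv}
Every well-formed type $\GM$ is faithful. Moreover, $\vdash\NM:\GM$ if and only if $\NM$ is lock-free and $\D(\SN(\NM))\simeq\D(\ST(\GM))$.
\end{corollary}

\begin{proof}
A well-formed type types the network of its projections. Both claims now follow from Lemma~\ref{lem:wf}(3) and Theorem~\ref{thm:iso}.
\end{proof}

\subsection{Decidability}

The relation $\Vdash$ may involve infinitely many queues. It is nevertheless easy to check, while the bare isomorphism cannot be captured by any effective type system.

\begin{theorem}\label{thm:dec}
Let processes and types be given as finite graphs.
\begin{enumerate}
\item Executability of $\GM$ and the relation $\NM\Vdash\GM$ are decidable in polynomial time.
\item The set of pairs of a network and an executable type with isomorphic domains is not recursively enumerable.
\end{enumerate}
\end{theorem}

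\begin{proof}
(1) Consider a finite rooted graph whose edges are labelled by communications, and a channel $\pp\q$. Let $\tau$ label a path from the root along which $d_{\pp\q}$ is never negative. Its \emph{head} is the letter of $\snt_{\pp\q}(h(\tau))$ at position $|\rcv_{\pp\q}(h(\tau))|+1$, or ``none'' if there is no such letter.

The set of heads of the paths ending at each vertex can be computed in polynomial time. Prefix the graph with outputs producing $\M_{\pp\q}$, and let a one-counter automaton walk on it. In its first mode, it increments at outputs on $\pp\q$ and decrements at inputs on $\pp\q$. At an output $\pp\q!\ell$ it may instead switch to mode $\ell$ without incrementing. In mode $\ell$ it ignores outputs and still decrements at inputs. It blocks if asked to decrement zero. A vertex has head $\ell$, respectively ``none'', exactly when it is reachable with counter zero in mode $\ell$, respectively in the first mode. This is an instance of pushdown reachability, which is decidable in polynomial time~\cite{BEM97}.

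Now $\GM$ fails to be executable exactly when some edge $\pp\q?\ell$ of $\G$ leaves a vertex having a head other than $\ell$ on $\pp\q$. Assume that it is executable. For each $\pr$, form the product of the graphs of $\G$ and $P_\pr$, in which $P_\pr$ moves on the communications played by $\pr$. Condition (S1) says that, at each reachable vertex $(\G',P')$ where $\pr$ plays, $P'$ offers the input at the root of $\G'$, or exactly its outputs. Given (S1), condition (S2) fails exactly when, for some $\pr$ and some reachable $(\G',P')$, both of the following hold:
\begin{itemize}
\item $\G'$ has a branch in which $\pr$ does not play;
\item $P'$ is an output choice, or an input choice from some $\ps$ accepting a head on $\ps\pr$ of this vertex.
\end{itemize}
The first item is a graph search, and the second uses the computation above.

(2) Let $f,g:A^*\to B^*$ be an instance of Post's Correspondence Problem. Consider the following network, with empty queue. Participant $\pt$ is $\nil$, and $\ps$ runs $\pt!1\oplus\pt!2$. Participant $\pp$ sends to $\pt$ an arbitrary word $u\in A^+$, letter by letter, then an end marker, and then performs $\pr!\mathit{ok}$. Participant $\q$ does the same with a word $v\in B^*$. Finally, $\pr$ runs $\pp?\mathit{ok};\q?\mathit{ok}$. The last input of $\pr$ gives one prime $e_{u,v}$ for each pair $(u,v)$.

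Define a regular type $\G_f$ as follows. After each letter $a$ of $\pp$, it lets $\q$ send letters and compares them with $f(a)$. After the marker of $\pp$, it lets $\q$ send one symbol and compares it with the marker. At the first discrepancy it stops comparing and lets both participants continue until they have sent their markers. Once both markers have been sent, it performs $\pp\pr!\mathit{ok};\q\pr!\mathit{ok};\pp\pr?\mathit{ok}$, followed by $\q\pr?\mathit{ok}$ if and only if there was a discrepancy.

Let $\G=(\ps\pt!1;\G_f)\boxplus(\ps\pt!2;\G_g)$. The network can perform all traces of $\G$. These traces contain all the primes of the network, except the $e_{u,v}$ with $f(u)=v=g(u)$. So the domains are isomorphic if and only if the instance has no solution.
\end{proof}

\section{Networks described by regular types}\label{sec:rec}

If non-regular types are allowed, every network has a type for $\Vdash$: it suffices to select the enabled participants in round-robin order. We now determine when a regular type exists. In this section $H=H(\NM)$.

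\begin{lemma}[Compactness]\label{lem:compact}
If every run lies above some member of $U\subseteq H$, then the same holds for a finite subset of $U$.
\end{lemma}

\begin{proof}
The round-robin tree is finitely branching, and its branches are the runs by Lemma~\ref{lem:branches}. Cut each branch at its first node above a member of $U$, and apply K\"onig's Lemma.
\end{proof}

\begin{definition}[Future and recurrence]
The \emph{future} of a finite tuple $z$ is $\Fut(z)=\{\sigma\mid z\sigma\text{ is a run}\}$. The network is \emph{recurrent} if every run is the limit of a chain of histories that all have the same future.
\end{definition}

Recurrence depends only on the labelled domain of configurations. It requires no uniformity across runs. It holds, for instance, if every run is the limit of a chain along which the queue is bounded, but it also holds for the network of the Introduction.

\begin{theorem}[Regular types]\label{thm:rec}
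There is a regular $\G$ with $\NM\Vdash\GM$ if and only if $\NM$ is recurrent.
\end{theorem}

\begin{proof}
If $\NM\Vdash\GM$, then $\Fut(h(\tau))$ is the set of branches of $\G_\tau$, by Lemma~\ref{lem:branches}. An infinite branch visits some subterm infinitely often, which gives the required chain. For a finite run take a constant chain.

Assume now that the network is recurrent. We build a scheduler that remembers a bounded tuple with the same future as the actual history.

\smallskip\noindent\emph{Loops.}
A loop is a pair $x\le y$ in $H$ such that:
\begin{itemize}
\item $\Fut(x)=\Fut(y)$, and $d_{\pp\q}(x)\le d_{\pp\q}(y)$ for all channels;
\item each $\pp$ enabled at $y$ is \emph{moved} by the loop, that is, $x_\pp\neq y_\pp$.
\end{itemize}
Every run $\rho$ lies above some loop. If $\rho$ is finite, take $x=y=\rho$. Otherwise, thin out the chain given by recurrence so that the finite components of $\rho$ are complete and the other components grow strictly. Dickson's Lemma yields two members $x<y$ with $d_{\pp\q}(x)\le d_{\pp\q}(y)$ for all channels. They form a loop by Lemma~\ref{lem:runs}(1).

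By Lemma~\ref{lem:compact}, there is a finite set $\Lambda$ of loops such that every run lies above one of them. Let $K$ bound the lengths of their components.

\smallskip\noindent\emph{The type.}
A \emph{state} is a tuple that lies below some run and whose components have length at most $K$. It need not be a history. We define a type $\G^z$ for each state $z$.

(a) Suppose $z\ge y$ for some $(x,y)\in\Lambda$, and fix one such loop. If $x=y$, then $y$ is a run, so $z=y$, and we put $\G^z=\End$. Otherwise write $z=yv$ and put $\G^z=\G^{xv}$. We call this a \emph{cut}. The tuple $xv$ is a shorter state with the same future as $z$, and $d_{\pp\q}(xv)\le d_{\pp\q}(z)$ for all channels.

(b) Otherwise, let $z^\circ$ be the greatest history below $z$. Take a run above $z$ and a loop $(x,y)\in\Lambda$ below that run. Since $y\not\le z^\circ$, there is a causally minimal event of $y$ outside $z^\circ$. Its player $\pp$ is enabled at $z^\circ$, and $|z^\circ_\pp|<K$. By Lemma~\ref{lem:runs}(1) and the maximality of $z^\circ$, we have $z_\pp=z^\circ_\pp$. By the same lemma, in every run above $z$ the next communication of $\pp$ exists and is enabled at $z^\circ$. Let $\beta_i$, $i\in I$, be the communications that arise in this way. They are either outputs on one channel or a single input. Let $\G^z$ have the $\beta_i$ at its root, with continuations $\G^{z\beta_i}$.

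There are finitely many states and cuts shorten them, so $\G=\G^\bot$ is a well-defined regular type.

\smallskip\noindent\emph{Condition (S1).}
We prove by induction that, if a trace $\tau$ leads to the state $z$, then the network can perform $\tau$, and $u=h(\tau)$ satisfies
\[
\Fut(u)=\Fut(z)\qquad\text{and}\qquad d_{\pp\q}(u)\ge d_{\pp\q}(z)\ \text{ for all channels}.
\]
Cuts preserve this property. In case (b), the $\beta_i$ are also the next communications of $\pp$ in the runs above $u$. If they are outputs, they are therefore exactly the outputs of $\pp$ enabled at $u$. If there is a single input, say from $\ps$, then $d_{\ps\pp}(u)\ge d_{\ps\pp}(z)\ge d_{\ps\pp}(z^\circ)>0$. So the message it reads is already pending at $u$, and the input is enabled. Extending $u$ and $z$ by $\beta_i$ preserves the property. This proves (S1). It also shows that finite branches are runs, since at $\End$ the future is $\{\bot\}$.

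\smallskip\noindent\emph{Condition (S2).}
By Lemma~\ref{lem:runs}, it remains to show that every infinite branch is a run. Let $\rho$ be a run above such a branch. At a stage with history $u$ and state $z$, write $\rho=u\sigma$ and consider the run $\bar\rho=z\sigma$. A communication does not change $\bar\rho$. A cut by $(x,y)$ deletes from each $\bar\rho_\pp$ the segment between $x_\pp$ and $y_\pp$.

Since states are bounded, there are infinitely many cuts. Let $\Lambda'$ be the set of loops used infinitely often, and consider only stages after the last use of the other loops. Put
\[
m_\pp=\min\{|x_\pp|\mid(x,y)\in\Lambda'\}.
\]
Call $\pp$ \emph{idle} if no loop of $\Lambda'$ attaining this minimum moves $\pp$. For idle $\pp$, cuts do not affect the first $m_\pp+1$ positions of $\bar\rho_\pp$. So the set $B$ of idle participants with $|\bar\rho_\pp|>m_\pp$ does not depend on the stage. We claim that $B$ is empty.

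Let $\pp\in B$, and let $e_\pp$ be the event $(\pp,m_\pp+1)$ of $\bar\rho$. Call a loop of $\Lambda'$ \emph{near} if $|x_\pp|=m_\pp$, and \emph{far} otherwise. When a near loop is cut, we have $y\le\bar\rho$ and $x_\pp=y_\pp$, and $\pp$ is not enabled at $y$. Hence $e_\pp$ is an input from some $\q$, and $d_{\q\pp}(y)=0$, so that $d_{\q\pp}(x)=0$ too. The output $o$ matched by $e_\pp$ is thus the first output on $\q\pp$ after $y$. It remains the matched output after the cut, which shifts it $|y_\q|-|x_\q|$ places to the left. When a far loop is cut, $e_\pp$ belongs to the history $x$. Then $o$ also belongs to $x$, and it is unaffected.

The position of $o$ is therefore eventually a constant $j$. Since every loop of $\Lambda'$ is used infinitely often, near loops do not move $\q$ and satisfy $|x_\q|<j$, whereas far loops satisfy $|x_\q|\ge j$. So $m_\q<j$, and only near loops attain $m_\q$. Hence $\q\in B$, and at all sufficiently late stages $e_\q$ is a strict cause of $e_\pp$ in $\bar\rho$. This holds for every $\pp$ in the finite set $B$. As causality is acyclic, $B$ is empty.

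Now let $\pp$ play only finitely often in the branch. No loop of $\Lambda'$ moves $\pp$, since $z_\pp$ cannot be shortened infinitely often. So $\pp$ is idle. Since $\pp\notin B$, at each remaining cut we have $|\bar\rho_\pp|\le m_\pp\le|z_\pp|$, whence $\sigma_\pp=\epsilon$ and $\rho_\pp=u_\pp$. All other components of the branch are infinite. Thus the branch equals $\rho$.
\end{proof}

Recurrence does not follow from progress, as the next example shows.

\begin{example}\label{ex:fib}
Consider $\pP\pp P\parallel\pP\q Q\parallel\langle\q,a,\pp\rangle$, where
\[
P=\q?a;\q!a;\q!b;P+\q?b;\q!a;P\qquad\qquad Q=\pp?a;\pp!a;Q+\pp?b;\pp!b;Q .
\]
There is a single run, in which both participants play forever and all messages are read. The word $w$ read by $\pp$ satisfies $w=a\,\varphi(w)$, where $\varphi(a)=ab$ and $\varphi(b)=a$. If $w$ were ultimately periodic, the frequency $t$ of $a$ in $w$ would be a rational solution of $t=1/(1+t)$, and there is none.

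A regular type with the same domain would have a single branch, since the network has no output choice with two labels. This branch would be ultimately periodic and would contain all the events of the run. Hence no regular type, faithful or not, has the domain of this network.
\end{example}

\section{Event structures of well-formed asynchronous types}\label{sec:wf}

We first identify the PESs that come from networks. We then single out those that come from well-formed types.

\subsection{From event structures to networks}

Let $S$ be a PES labelled by communications. Two events are in \emph{immediate conflict} if they are in conflict and no other pair of events below them, respectively, is in conflict.

\begin{definition}[Network structure]\label{def:netstr}
The PES $S$ is a \emph{network structure} over $\M$ if it satisfies the following axioms.
\begin{itemize}
\item[(A1)] Events with the same player are ordered or in conflict.
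\end{itemize}
By (A1), each configuration $X$ determines a tuple $h(X)$. Let $L_\pp$ be the set of all the words $h(X)_\pp$.
\begin{itemize}
\item[(A2)] For every event $e$, $h({\downarrow}e)$ is a history, and its causality is the order of $S$ on ${\downarrow}e$.
\item[(A3)] Events in immediate conflict have the same player and different labels.
\item[(A4)] Each $L_\pp$ is a regular language. The actions that extend a given word within $L_\pp$ are all outputs to one participant, or all inputs from one participant.
\item[(A5)] If $h(X)_\pp\cdot\pi\in L_\pp$, and $\pi$ is an output or the input of the first pending message of its channel, then $X$ can be extended by an event of $\pp$ with action $\pi$.
\end{itemize}
By (A4), each $L_\pp$ is the set of paths of a unique process. These processes form the network $\N_S$.
\end{definition}

\begin{lemma}\label{lem:netstr}
If $S$ is a network structure, then $\D(S)\simeq H(\N_S\parallel\M)$. If $\NM\Vdash\GM$ with $\G$ regular, then $\ST(\GM)$ is a network structure.
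\end{lemma}

\begin{proof}
The tuple $h(X)$ is the join of the $h({\downarrow}e)$ for $e\in X$. So it belongs to $H(\N_S\parallel\M)$ by (A2). The map $h$ is surjective by (A5) and induction on traces, and it is clearly monotone.

Let $h(X)\le h(Y)$. If $X\cup Y$ contains a conflict, it contains an immediate conflict between some $e\in X$ and $e'\in Y$. By (A3), these have the same player $\pp$. An event of $\pp$ strictly below $e$ is neither in conflict with $e'$ nor above it, so by (A1) it is strictly below $e'$. The symmetric statement holds too. Thus $e$ and $e'$ occupy the same position in $h(X)_\pp$ and $h(Y)_\pp$, with different labels, which is impossible. So $X\cup Y$ is a configuration. For each player, its events in $X$ and in $Y$ are then initial segments of one chain, whence $X\subseteq Y$.

For the second claim, Theorem~\ref{thm:iso} shows that the events are the primes of $H(\NM)$. Axioms (A1), (A2), (A5) and the second part of (A4) follow at once. Two incompatible primes first differ at some position of some participant. The pasts of the two events at that position are incompatible primes below the given ones, which gives (A3). Finally, $L_\pp$ is a homomorphic image of the regular language of traces of $\G$.
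\end{proof}

\subsection{Semantic well-formedness}

Let $H=H(\NM)$. The \emph{local future} of $\pr$ at $x\in H$ is
\[
F_\pr(x)=\{\zeta\mid x_\pr\zeta=y_\pr\text{ for some }y\in H\text{ with }y\ge x\}.
\]
It consists of the finite prefixes of what $\pr$ does after $x$ in the runs above $x$.

An output event is a \emph{choice} if its label can be changed so that its past remains in $H$. Equivalently, it comes from a process choice with at least two labels. For choices $c,c'$ in a history or run, we write $c'\lhd c$ if $c$ is matched by an input $\bar c$ of some $\q$, and either $c'$ or the input matching $c'$ is an event of $\q$ strictly before $\bar c$. Let $\ll$ be the transitive closure of the union of $\lhd$ and strict causality.

\begin{definition}[Semantic well-formedness]
The set $H$ is \emph{semantically well formed} if it satisfies:
\begin{itemize}
\item[(W1)] \emph{Liveness.} In every run $\rho$ all messages are read, and no $\rho_\pr$ is a proper prefix of a word of $F_\pr(\bot)$.
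\item[(W2)] \emph{Privacy of choices.} If $\beta=\pp\q!\ell$ is enabled at $x$ and $\pr\notin\{\pp,\q\}$, then $F_\pr(x\beta)=F_\pr(x)$.
\item[(W3)] \emph{Ordering of choices.} In every history, $\ll$ is irreflexive.
\item[(W4)] \emph{Eventual synchrony.} Every infinite run has a linearisation in which, from some point on, each output is immediately followed by its matching input.
\end{itemize}
\end{definition}

These conditions refer only to the labelled domain and to $\M$. So they apply equally to the FES of a network and, by Lemma~\ref{lem:netstr}, to a network structure.

\begin{example}\label{ex:indep}
The conditions are independent. With the empty queue, the $i$-th network below violates (W$i$) only.
\begin{enumerate}
\item $\pP\pp{\q!a}$.
\item $\pP\pp{\q!a\oplus\q!b}\parallel\pP\q{\pp?a;\pr!a+\pp?b;\pr!b}\parallel\pP\pr{\q?a+\q?b}$.
\item $\pP\pp{\q!a;P\oplus\q!b;P}\parallel\pP\q{\pp!a;Q\oplus\pp!b;Q}$, where $P=\q?a+\q?b$ and $Q=\pp?a+\pp?b$.
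\item $\pP\pp P\parallel\pP\q Q$, where $P=\q!a;\q?b;P$ and $Q=\pp!b;\pp?a;Q$.
\end{enumerate}
All four networks are recurrent, so they have regular types to which Theorem~\ref{thm:iso} applies.
\end{example}

\begin{proposition}[Necessity]\label{prop:nec}
If $\GM$ is well formed, then $H(\GM)$ is semantically well formed.
\end{proposition}

\begin{proof}
Let $\N$ be the network of projections of $\G$. By Section~\ref{sec:iso}, $\NM$ is lock-free, $H(\GM)=H(\NM)$, the runs are the branches of $\G$, and
\[
F_\pr(h(\tau))=\paths(\proj{\G_\tau}\pr)\qquad\text{for every trace $\tau$ of $\G$}.
\]
Hence (W1) and (W4) follow from lock-freedom and Lemma~\ref{lem:wf}(2).

\smallskip
(W2) Let $x'=x\beta$. Clearly $F_\pr(x')\subseteq F_\pr(x)$. Let $\zeta\in F_\pr(x)$. By (W1), $x_\pr\zeta$ extends to a word $w\in F_\pr(\bot)$ that reads all the messages addressed to $\pr$ in $\M$ and $x$. These are also the messages addressed to $\pr$ in $\M$ and $x'$.

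We descend in $\G$, maintaining two properties of the history $z$ of the current node: it is compatible with $x'$, and it lies below a run $\rho^z$ with $w\sqsubseteq\rho^z_\pr$. If the node has a single child, this child lies below every run above $z$, so both properties persist. Otherwise the node is an output choice, and there are two cases.
\begin{itemize}
\item If $\pr$ is neither its sender nor its receiver, take the child lying below some run above $z\sqcup x'$. By the definition of projection the local future of $\pr$ does not change, so a suitable run still exists.
\item Otherwise, take the child lying below $\rho^z$. If $x'$ has an event at the position of this output, the two labels agree. When $\pr$ is the sender, this is because $x'_\pr\sqsubseteq w$. When $\pr$ is the receiver, it is because $w$ reads that message with the label it has in $x'$.
\end{itemize}
The resulting branch is a run $\rho$ compatible with $x'$, so $x'\le\rho$. Moreover $\rho_\pr$ is comparable with $w$, so $w\sqsubseteq\rho_\pr$ by (W1). Hence $\zeta\in F_\pr(x')$.

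\smallskip
(W3) Every history lies below a branch, and the order of a branch respects causality. It is enough to show that it also respects $\lhd$. Suppose that $c'\lhd c$, but $c$ comes first, at a node $\G_\tau=\boxplus_{i\in I}\pp\q!\ell_i;\G_i$. Then $|I|>1$, so $\proj{\G_i}\q=\vec\pi;\pp?\ell_i;P_i$ for all $i$. The input matching $c$ is not in $\vec\pi$, because its label depends on $i$. Nor does it come after the displayed input, because the latter would then read a message already pending after $\tau$, whose label does not depend on $i$. So it is the displayed input.

Consequently the message of $c'$ is sent or read within $\vec\pi$. Take a branch that agrees with the given one until $c'$ and selects another label there. On this branch $\q$ must still perform $\vec\pi$ after $\tau$, which is impossible.
\end{proof}

\subsection{Synthesis of well-formed types}

Until the end of Proposition~\ref{prop:suff}, we assume that $H=H(\NM)$ is semantically well formed. Call $\pp$ \emph{active} at $x$ if $F_\pp(x)\ne\{\epsilon\}$. By (W1), $\pp$ then has a first event outside $x$ in every run above $x$. We denote this event by $n_\pp$.

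To obtain a projectable type, we may have to delay a choice until the behaviour of its receiver is settled.

\begin{definition}[Readiness]
A participant $\pp$ is \emph{ready} at $x$ if it is enabled at $x$ and, in case $n_\pp$ is a choice addressed to $\q$, there is a word $\vec\pi$ such that, in every run above $x$, participant $\q$ performs exactly $\vec\pi$ after $x$ and then reads the message of $n_\pp$.
\end{definition}

\begin{lemma}\label{lem:ready}
For each $\pp$ active at $x$ there is a participant $\pp^*$ ready at $x$ such that either $\pp^*=\pp$, or $n_{\pp^*}\ll n_\pp$ in every run above $x$.
\end{lemma}

\begin{proof}
Suppose that $\pp$ is not ready. We find an active $\pt$ such that $n_\pt\ll n_\pp$ in every run above $x$. This suffices, since by (W3) iterating the argument cannot repeat a participant.

If $\pp$ is not enabled, then $n_\pp$ is an input from some $\pt$, and no message from $\pt$ to $\pp$ is pending at $x$. So $n_\pt$ is a cause of $n_\pp$ in every run above $x$.

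Otherwise $n_\pp$ is a choice, addressed to some $\q$. Let $\vec\pi$ be the longest word that $\q$ performs after $x$ in all runs above $x$ without reading this message. By (W1), $\vec\pi$ is finite, and in each of these runs it is followed by an event $f$ of $\q$. The direction and the channel of $f$ are the same in all these runs, as is the number $k$ such that $f$ concerns the $k$-th message of that channel. The event $f$ does not match $n_\pp$, since $\pp$ is not ready. So, by maximality of $\vec\pi$, the label of $f$ varies with the run.

It follows that in each run this $k$-th message is produced by an output $c'$ outside $x$. Let $\pt$ be its player. It is enough to show that $c'$ is a choice in every run. Indeed, we then have $c'\lhd n_\pp$, and $n_\pt$ is $c'$ or a cause of it. If $f$ is an output, then $c'=f$ and the claim is clear.

Let $f$ be an input from $\pt$. For $y\ge x$ in $H$, let $A(y)$ be the set of labels of the $k$-th message on $\pt\q$ in the runs above $y$. Then $|A(x)|\ge2$. The set $A(y)$ is determined by the language $y_\pt F_\pt(y)$. Since all messages are read, it is also determined by $y_\q F_\q(y)$.

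Fix a run above $x$, and add to $x$, one at a time, the missing strict causes of $c'$ in this run. Let $x'$ be the resulting history. We check that no step changes $A$.
\begin{itemize}
\item A step that is not a choice occurs in all runs above the current history, by Lemma~\ref{lem:runs}(1).
\item A choice that is not between $\q$ and $\pt$ leaves the component and the local future of one of them unchanged, by (W2).
\item No step is a choice between $\q$ and $\pt$. If sent by $\q$, it would be a cause of $f$ and would lie in $\vec\pi$. If sent by $\pt$, it would precede $c'$ on its channel and would be read in $\vec\pi$. In both cases, changing its label would give a run above $x$ in which $\q$ does not perform $\vec\pi$.
\end{itemize}
Hence $|A(x')|\ge2$. Since $c'$ is the next event of $\pt$ at $x'$, it is a choice.
\end{proof}

A \emph{handshake} is an output performed at a quiet history and immediately followed by its matching input.

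\begin{lemma}\label{lem:quiet}
Let $\rho$ be an infinite run.
\begin{enumerate}
\item The run $\rho$ is the limit of a chain of quiet histories. Every quiet history below $\rho$ is downward closed for $\ll$.
\item There is a history $z\le\rho$ such that, for every quiet $x$ with $z\le x\le\rho$, the rest of $\rho$ can be performed from $x$ as a sequence of handshakes.
\end{enumerate}
\end{lemma}

\begin{proof}
Since all messages are read, the linearisation given by (W4) consists of a finite trace, with a quiet history $z$, followed by handshakes. This gives the chain. A quiet history containing a choice $c$ contains its matching input, and hence every $c'\lhd c$. For (2), delete the events of $x$ from the linearisation. Each handshake after $z$ loses either both its events or neither.
\end{proof}

\begin{proposition}[Sufficiency]\label{prop:suff}
There is a well-formed $\GM$ such that $\NM\Vdash\GM$.
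\end{proposition}

\begin{proof}
To \emph{schedule} a participant is to create a node carrying all its enabled communications. We build $\G$ from finite trees, called \emph{phases}, that schedule only ready participants and whose leaves are quiet. The first phase starts at $\bot$, and a new phase starts at each leaf.

Let $x$ be the starting history. If nobody is active at $x$, we put $\End$. In that case $x$ is a run, and it is quiet by (W1). Otherwise there are two cases.

\smallskip\noindent\emph{Synchronous phase.}
This case applies if $x$ is quiet and each active participant occurs in some sequence of handshakes from $x$. Consider the pairs $(\pp,\q)$ such that at $x$ the process of $\pp$ is an output to $\q$ and that of $\q$ is an input from $\pp$. These pairs are disjoint, and there is at least one. For each of them in turn, schedule $\pp$ and then $\q$. By (W1), $\q$ accepts every label that $\pp$ may send. Thus $\pp$ is ready, with $\vec\pi=\epsilon$.

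\smallskip\noindent\emph{Asynchronous phase.}
This case applies otherwise. At the current history $y\ge x$, call $\pp$ \emph{due} if a message for $\pp$ is pending, or if $\pp$ was active at $x$ and has not played since. A due participant is active at $y$, by (W1). If nobody is due, the phase ends, and $y$ is quiet. Otherwise pick a due $\pp$, and schedule the participant $\pp^*$ given by Lemma~\ref{lem:ready} at $y$.

This phase is finite. If not, by K\"onig's Lemma it has an infinite path, which lies below some run $\rho$. By Lemma~\ref{lem:quiet}(1), there is a quiet $u$ with $x\le u\le\rho$ in which everybody active at $x$ has played since $x$. Suppose that $y\le u$ lies on the path and that $\pp$ is due at $y$. Then $u$ contains $n_\pp$, and hence $n_{\pp^*}$. So the whole path stays below the finite history $u$, a contradiction.

\smallskip\noindent\emph{Regularity.}
The case distinction, and the properties of phases just established, depend only on the network reached at $x$. We use the same phase whenever the same network is reached. Except possibly for the first one, these networks have an empty queue, so there are finitely many of them. Hence $\G$ is regular. It satisfies (S1) by construction.

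\smallskip\noindent\emph{Each branch has finitely many asynchronous phases.}
Suppose that a branch has infinitely many. An enabled participant stays active until it plays, so it plays at the latest in the next such phase. By Lemma~\ref{lem:runs}(2), the branch is a run. By Lemma~\ref{lem:quiet}(2), from the start of any sufficiently late phase the rest of this run can be performed by handshakes, and it involves every active participant. So all late phases are synchronous, a contradiction.

\smallskip\noindent\emph{Each branch is a run.}
This is clear for finite branches. Let $\rho$ be a run above an infinite branch, and let $B$ be the set of participants having an event in $\rho$ outside the branch. Let $x$ be the start of a synchronous phase from which on no member of $B$ plays. The members of $B$ are active at $x$.

For $\pp\in B$, let $\q$ be the participant addressed by its next action. All messages of $\M$ and of the branch are read in the branch. So the event of $\rho$ that matches $n_\pp$, or is matched by it, lies outside the branch; it exists by (W1). Thus $\q\in B$. No two members of $B$ can perform a handshake at $x$, since the phase would schedule them. Consequently no sequence of handshakes from $x$ involves a member of $B$. As the phase is synchronous, $B$ is empty. This proves (S2), so $\NM\Vdash\GM$.

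\smallskip\noindent\emph{Boundedness.}
A player of $\G_\tau$ is active at $h(\tau)$, so it plays in all branches of $\G_\tau$. K\"onig's Lemma gives the bound.

\smallskip\noindent\emph{Projectability.}
We have $F_\pr(h(\tau))=\{h(\tau')_\pr\mid\tau'\text{ is a trace of }\G_\tau\}$. This is a prefix-closed regular language, contained in the paths of a subterm of $P_\pr$. So it is the set of paths of a process depending only on $\G_\tau$ and $\pr$. These processes satisfy the clauses of projection. This is immediate for the player at the root and for nodes with one child. At an output choice with several labels, it is (W2) for third parties and readiness for the receiver.

\smallskip\noindent\emph{Balancing.}
The type is executable, and $\End$ occurs only at quiet histories. Suppose that $\G_\tau=\G_{\tau\tau'}$ is an output choice, with $\tau'\ne\epsilon$, and that the queue after $\tau$ is not empty. The size of the queue after $\tau(\tau')^n$ is an affine function of $n$ that is never negative, so it never decreases. The branch $\tau(\tau')^\omega$ thus performs infinitely many outputs on a non-empty queue. Such outputs occur only in asynchronous phases, a contradiction.
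\end{proof}

We can now answer the questions raised in~\cite[Section 9]{CDG24}.

\begin{theorem}[Characterisation and synthesis]\label{thm:char}\leavevmode
\begin{enumerate}
\item A labelled PES $S$ is isomorphic to $\ST(\GM)$ for some well-formed $\GM$ if and only if it satisfies \textup{(A1)--(A5)} and \textup{(W1)--(W4)}. In that case $\vdash\N_S\parallel\M:\GM$.
\item A network is typable for $\vdash$ if and only if it is lock-free and its FES satisfies \textup{(W1)--(W4)}.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Necessity follows from Proposition~\ref{prop:nec} and from Lemma~\ref{lem:netstr}, applied to the network of projections. Conversely, Lemma~\ref{lem:netstr} gives $\D(S)\simeq H(\N_S\parallel\M)$. Proposition~\ref{prop:suff} and Theorem~\ref{thm:iso} then give a well-formed $\GM$ with $\D(S)\simeq\D(\ST(\GM))$.

A labelled PES is determined up to isomorphism by its labelled domain~\cite{NPW81}: its events correspond to the configurations with exactly one immediate predecessor, its order to inclusion, and its conflict to the absence of an upper bound. So $S$ is isomorphic to $\ST(\GM)$. Finally, the paths of the process of $\pp$ in $\N_S$ are $L_\pp=F_\pp(\bot)$. So $\N_S\parallel\M$ is lock-free by (W1), and Corollary~\ref{cor:conv} gives the typing.

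(2) Combine Propositions~\ref{prop:nec} and~\ref{prop:suff} with Lemma~\ref{lem:wf}(3) and Theorem~\ref{thm:iso}.
\end{proof}

As an application, the heads-and-tails network of~\cite[Section 2]{CDG24} violates (W3), in the same way as the third network of Example~\ref{ex:indep}. It therefore has no well-formed type under the definitions of that paper. The type proposed for it there is indeed not projectable on $\q$, but it does satisfy $\Vdash$.

For a finite PES all the conditions are decidable, and the synthesis is effective. For an ES presented by an arbitrary network, no characterisation can be decidable. Indeed, a deterministic queue machine can be simulated without choices by one participant and an echoing partner, in the manner of~\cite{BZ83}. Add a message that a third participant reads only after being told that the machine has halted, and let the channels be emptied upon halting. If the machine halts, (W1)--(W4) hold. Otherwise (W1) fails.

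\section{Related work and conclusions}\label{sec:rel}

The calculus, the types and both ES semantics are due to~\cite{CDG24}, which builds on the synchronous study~\cite{CDG23}. For synchronous types, Castellani and Giannini~\cite{CG24} introduce semantic counterparts of projectability and boundedness, and identify structural properties of their PESs as a step towards a characterisation. Condition (W2) is in the spirit of their semantic projectability. Conditions (W3) and (W4) are specific to asynchrony. They are related to the computations realisable with synchronous communication, and to the crown criterion, of~\cite{CMT96}. Histories are prefixes of message sequence charts, and the passage between a domain and its primes is that of~\cite{NPW81}.

Typing a network directly by a global type, without projections, is not new. Condition (S1) follows the rules of Dagnino, Giannini and Dezani-Ciancaglini~\cite{DGD23} and, more closely, those of Barbanera and Dezani-Ciancaglini~\cite{BD26}. These papers establish operational properties such as Subject Reduction and Session Fidelity, rather than an ES semantics. The types of~\cite{DGD23} have input choices and allow unbounded queues, and their balancing predicate is undecidable. Theorem~\ref{thm:dec} shows that, with single inputs, unbounded queues can be handled exactly in polynomial time. Since Theorem~\ref{thm:iso} does not use regularity, it also applies to the tree obtained from a type with input choices by deleting the branches excluded by the queue.

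Condition (S2) is a form of justness. For synchronous sessions, van Glabbeek, H\"ofner and Horne~\cite{GHH21} and Pischke and Yoshida~\cite{PY26} obtain completeness of global types for liveness properties by synthesising a type from a fair scheduler. There the network has finitely many states. Example~\ref{ex:fib} shows that liveness does not ensure a regular type in our setting, and Theorem~\ref{thm:rec} gives the exact condition. Synthesis from compatible communicating automata is studied in~\cite{DY13}. Recovering each process from its local language, as we do for $\N_S$, is the idea behind the complete projection of~\cite{LSWZ23}. Our loops adapt the covering argument of Karp and Miller~\cite{KM69}, which is also used in quasi-static scheduling~\cite{DGTY10}. The goal there is to keep buffers bounded, whereas we bound only the memory of the scheduler.

Our proofs rely on the fact that the communications available to an enabled participant do not change while the others move. This fails in the presence of input races and of mixed choice~\cite{BD26}. We leave open the extension of Theorems~\ref{thm:rec} and~\ref{thm:char} to those calculi.

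\appendix
\section{Appendix}

We justify Remark~\ref{rem:flow}. Consider words over the undirected actions $!\ell$ and $?\ell$. As in~\cite[Section 6]{CDG24}, write $\vartheta\precapprox\vartheta'$ if $\vartheta'$ is obtained from $\vartheta$ by moving outputs to the right across inputs. Two words are \emph{weakly dual} if such moves turn them into words that differ exactly by the exchange of $!$ and $?$.

Consider events $\pp::\zeta\cdot\q!\ell$ and $\q::\zeta'\cdot\pp?\ell$. Let $\alpha$ list the actions of $\zeta$ involving $\q$, and let $\alpha'$ list those of $\zeta'$ involving $\pp$. Let $\mu$ and $\mu'$ be $\M_{\pp\q}$ and $\M_{\q\pp}$, written as words of outputs. The printed clause declares a cross-flow when, for some word $\vartheta$ and some word of outputs $\chi$,
\[
\mu\alpha\text{ is weakly dual to }\mu'\vartheta\qquad\text{and}\qquad\alpha'\cdot{?\ell}\precapprox\vartheta\cdot{?\ell}\cdot\chi .
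\]
This forces $\pp$ to have read all of $\M_{\q\pp}$ before its output, which explains the example in Remark~\ref{rem:flow}. The corrected clause allows these messages to be postponed as well:
\[
\mu\alpha\text{ is weakly dual to }\vartheta\qquad\text{and}\qquad\mu'\alpha'\cdot{?\ell}\precapprox\vartheta\cdot{?\ell}\cdot\chi .
\]
The two clauses coincide when $\M_{\q\pp}$ is empty.

\begin{lemma}
The corrected clause satisfies \textup{(C1)} and \textup{(C2)}.
\end{lemma}

\begin{proof}
The order $\precapprox$ preserves the subword of outputs and the subword of inputs. So the clause implies that the outputs of $\mu\alpha$ carry the same labels as the inputs of $\alpha'$. This is~\eqref{eq:flow}.

For (C2), let the two events match in a history. Take a linearisation of this history, preceded by outputs that produce $\M$. The outputs of $\mu\alpha$ are exactly the messages read in $\alpha'$. The messages read in $\alpha$ were sent before the input $\pp?\ell$, so they form an initial segment of the outputs of $\mu'\alpha'$. Let $\chi$ list the remaining outputs of $\mu'\alpha'$, and let $\vartheta$ be $\mu'\alpha'$ with these deleted. Then $\mu'\alpha'\cdot{?\ell}\precapprox\vartheta\cdot{?\ell}\cdot\chi$.

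The words $\mu\alpha$ and $\vartheta$ now concern the same messages, all of which are read in the linearisation. Reorder each word according to the times at which these messages are read. This preserves the order among outputs and among inputs, and only moves outputs to the right. The two resulting words differ exactly by the exchange of $!$ and $?$.
\end{proof}

\end{document}
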